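\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\cC{\mathcal{C}} \def\cD{\mathcal{D}} \def\cO{\mathcal{O}}
\def\cR{\mathcal{R}} \def\cU{\mathcal{U}} \def\cG{\mathcal{G}}
\newcommand{\Tang}{\operatorname{Tang}}
\newcommand{\Cycl}{\operatorname{Cycl}}
\newcommand{\diff}{\operatorname{Diff}}

\begin{document}
\title{A short proof of partial hyperbolicity\\ far from tangencies and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
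Crovisier has shown that a $C^1$-generic diffeomorphism far from homoclinic tangencies and heterodimensional cycles is partially hyperbolic, with at most two one-dimensional central bundles over each chain-recurrence class. We give a short proof of this theorem, which does not use central models. It involves a single perturbation, which closes the orbit of a point so that most of the period is spent near the $\alpha$-limit set of that point.
\begin{center}
\bf R\'esum\'e
\end{center}
\emph{Une preuve courte de l'hyperbolicit\'e partielle loin des tangences et des cycles.}
Crovisier a montr\'e qu'un diff\'eomorphisme $C^1$-g\'en\'erique loin des tangences homoclines et des cycles h\'et\'erodimensionnels est partiellement hyperbolique. Nous en donnons une preuve courte, sans mod\`eles centraux, qui ne fait intervenir qu'une seule perturbation.
\begin{description}
\item[\bf Key words:] Partial hyperbolicity, homoclinic tangency, chain-recurrence class, generic dynamics, connecting lemma.
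\item[\bf MSC 2020:] 37C20, 37C29, 37D25, 37D30.
\end{description}
\end{abstract}

\setcounter{section}{-1}
\tableofcontents

\section{Introduction}
\subsection{Dynamics far from the obstructions to hyperbolicity}
The hyperbolic diffeomorphisms of a compact manifold $M$ are well understood, but in general they are not dense. Two bifurcations of periodic orbits prevent hyperbolicity. A \emph{homoclinic tangency} is a non-transverse intersection of the stable and unstable manifolds of a hyperbolic periodic orbit. A \emph{heterodimensional cycle} consists of two hyperbolic periodic orbits of different stable dimensions, joined by heteroclinic orbits in both directions. Let $\Tang$ and $\Cycl$ be the corresponding subsets of $\diff^1(M)$. According to a conjecture of Palis~\cite{palis}, hyperbolicity should be dense outside $\overline{\Tang\cup\Cycl}$.

Pujals and Sambarino~\cite{PS} proved this on surfaces. In any dimension, Wen~\cite{wen02,wen04} obtained uniform dominated splittings over the periodic orbits, and the partial hyperbolicity of the minimally non-hyperbolic sets. Crovisier~\cite{C11} extended the partial hyperbolicity to the whole chain-recurrent set. His theorem is the starting point of the work of Crovisier and Pujals on essential hyperbolicity~\cite{CP}.

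\subsection{Main results}
The purpose of this paper is to give a simpler proof of that theorem.

\begin{maintheorem}[Crovisier~\cite{C11}]
The diffeomorphisms $f$ in a dense G$_\delta$ subset $\cR$ of $\diff^1(M)\setminus\overline{\Tang\cup\Cycl}$ are partially hyperbolic. More precisely:
\begin{itemize}
\item[--] over a homoclinic class of $f$, there is a partially hyperbolic dominated splitting $E^s\oplus E^c_1\oplus E^c_2\oplus E^u$ with $\dim(E^c_1)\le 1$ and $\dim(E^c_2)\le 1$;
\item[--] over an aperiodic class of $f$, there is a partially hyperbolic splitting $E^s\oplus E^c\oplus E^u$ with $\dim(E^c)=1$.
\end{itemize}
\end{maintheorem}

Both items will be deduced from one criterion for uniform contraction. We write $d=\dim(M)$, and $\lambda_1\le\dots\le\lambda_d$ for the Lyapunov exponents.

\begin{theorem}\label{t.criterion}
Let $f$ belong to a dense G$_\delta$ subset $\cG$ of $\diff^1(M)\setminus\overline{\Tang}$. Let $\Lambda$ be a chain-transitive set with a dominated splitting $E\oplus F$, where $i=\dim(E)$ satisfies $0<i<d$, and let $\cC$ be the chain-recurrence class containing $\Lambda$. Assume that:
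\begin{itemize}
\item[--] some invariant measure $\mu_0$ on $\Lambda$ satisfies $\lambda_i(\mu_0)<0$;
\item[--] there is $\delta>0$ such that $\lambda_i(\cO)<-\delta$ for every periodic orbit $\cO\subset\cC$.
\end{itemize}
Then $E$ is uniformly contracted over $\Lambda$.
\end{theorem}

\noindent The second assumption is empty when $\cC$ is aperiodic.

\begin{remark}
The two addenda of~\cite{C11}, which describe the topological dynamics along the central bundles and the minimality of the aperiodic classes, are separate statements. They are not proved again here.
\end{remark}

We compare this with the earlier proofs. In~\cite{C11} the central dynamics is classified into four types by means of the central models of~\cite{C10}. Each type has its own argument; the twisted sets require a new version of Pugh's closing lemma, and the neutral type a further discussion in four cases. Crovisier, Sambarino and D.~Yang~\cite{CSY} removed the assumption on cycles, again with central models (for aperiodic classes they credit the result to J.~Yang). For homoclinic classes, Wang~\cite{wang} found another approach, valid also near tangencies. It uses several successive perturbations, one of which goes back into the proof of the connecting lemma for pseudo-orbits. Theorem~\ref{t.criterion} can be deduced from~\cite{CSY}, so that only its proof is new.

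From the literature we take Wen's domination theorem, Liao's selecting lemma, Hayashi's connecting lemma and the usual generic properties. All of them are already used in~\cite{C11}. The argument has three ingredients.
\begin{itemize}
\item[--] If periodic orbits accumulate on a class without belonging to it, their limit has a one-dimensional central bundle, and along this bundle the exponents cannot take both signs (section~\ref{s.limits}).
\item[--] Any chain-recurrent point $m$ is a limit of periodic points whose orbits spend most of their time near $\alpha(m)$ (section~\ref{s.closing}).
\item[--] If theorem~\ref{t.criterion} fails, some point of $\cC$ has a contracting future and a weakly contracting past. One pulls back its central stable arc. If the arc shrinks, $\cC$ contains a central segment; if not, a central arc over a periodic orbit is trapped. In both cases $\cC$ contains a weak periodic orbit (section~\ref{s.bundles}).
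\end{itemize}
Several ideas are borrowed. Points that are hyperbolic both in the future and in the past are used in~\cite{PS,BGY,wang}, and lemma~\ref{l.point} is a variant of Wang's \cite[lemma 1]{wang-note}. The perturbation of section~\ref{s.closing} is modelled on the proof of~\cite[proposition 1.10]{C11}. That a central segment, or a trapped central plaque, forces periodic orbits into the class is an idea of~\cite{C10,C11}.

\subsection{Notations and definitions}\label{ss.notations}
An invariant compact set is \emph{chain-transitive} if any two of its points are joined by $\varepsilon$-pseudo-orbits inside it, for every $\varepsilon>0$. The maximal such sets are the \emph{chain-recurrence classes}; those without periodic points are \emph{aperiodic}. The \emph{chain-stable set} $\cC^s$ of a class $\cC$ consists of the points from which $\cC$ can be reached by $\varepsilon$-pseudo-orbits for every $\varepsilon>0$. The \emph{chain-unstable set} $\cC^u$ is defined in the same way for $f^{-1}$. These sets are closed and invariant, and $\cC^s\cap\cC^u=\cC$. The set $\cC^s$ contains the stable sets of its points, and $\cC^u$ contains the unstable sets of its points. Moreover,
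\begin{equation}\label{e.chain}
d(x_n,\cC)\to 0,\quad k_n\ge 0,\quad f^{k_n}(x_n)\to x\qquad\Longrightarrow\qquad x\in\cC^u.
\end{equation}

Measures are invariant probability measures. The exponents $\lambda_j(\mu)$ of a non-ergodic measure are the averages over its ergodic components. We set $\lambda_0=-\infty$ and $\lambda_{d+1}=+\infty$. A periodic orbit $\cO$ carries a measure $\mu_\cO$; its \emph{index} is its stable dimension. Periodic orbits $\cO_n$ \emph{converge to $(\Lambda,\nu)$} if $\cO_n\to\Lambda$ for the Hausdorff distance and $\mu_{\cO_n}\to\nu$ weakly. The set $\Lambda$ is then chain-transitive. Any sequence of periodic orbits has a convergent subsequence.

For a continuous function $\theta$, let $S_n\theta=\theta+\dots+\theta\circ f^{n-1}$. We will use Pliss' argument in the following form: \emph{if $\int\theta\,d\mu<c$, the support of $\mu$ contains a point $x$ such that $S_n\theta(x)\le cn$ for all $n\ge0$.} To find it, take an orbit along which the sums of $\theta-c$ go to $-\infty$, and a time where they are maximal.

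An invariant splitting $E\oplus F$ is \emph{$N$-dominated} if $2\|Df^Nu\|\le\|Df^Nv\|$ for all unit vectors $u\in E_x$, $v\in F_x$. Such splittings are continuous, pass to limits, and extend to the maximal invariant set of a neighbourhood. If $E\oplus F$ and $E'\oplus F'$ are dominated and $\dim(E)\le\dim(E')$, then $E\subset E'$ and $F'\subset F$. The bundle $E$ is uniformly contracted if and only if all the exponents of all the ergodic measures along $E$ are negative. See~\cite{BDV} for these facts.

A set is \emph{partially hyperbolic} if it has a dominated splitting $E^s\oplus E^c\oplus E^u$, with $E^s$ uniformly contracted, $E^u$ uniformly expanded, and $E^s\oplus E^u\neq\{0\}$. A diffeomorphism is partially hyperbolic if its chain-recurrent set is a finite disjoint union of partially hyperbolic invariant compact sets.

The following properties hold for $C^1$-generic diffeomorphisms.
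\begin{itemize}
\item[(G1)] All the periodic orbits are hyperbolic (Kupka--Smale).
\item[(G2)] The chain-recurrence class of a periodic orbit $\cO$ is its homoclinic class $H(\cO)$~\cite{BC}.
\item[(G3)] Every chain-transitive set is a Hausdorff limit of periodic orbits~\cite{C06}.
\end{itemize}

\section{Limits of periodic orbits}\label{s.limits}
Throughout this section $f$ satisfies (G1) and lies outside $\overline{\Tang}$. We look for conditions under which periodic orbits that accumulate on a class belong to it.

\subsection{Metrics and invariant manifolds}
Let $E\oplus F$ be a dominated splitting over an invariant compact set $X$, with $\dim(E)=i$. Denoting the conorm by $\mathfrak m$, we set, for the initial metric,
$$\varphi_N=\tfrac1N\log\|Df^N_{|E}\|,\qquad \psi_N=\tfrac1N\log\mathfrak m(Df^N_{|F}).$$
By the subadditive ergodic theorem, $\int\varphi_N\,d\mu\to\lambda_i(\mu)$ and $\int\psi_N\,d\mu\to\lambda_{i+1}(\mu)$ for any measure $\mu$ on $X$. The next lemma is Gourmelon's construction of adapted metrics~\cite{gourmelon}.

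\begin{lemma}\label{l.metric}
There is $a>0$ such that, for any large $N$ and any $\varepsilon>0$, there is a Riemannian metric for which $\varphi=\log\|Df_{|E}\|$ and $\psi=\log\mathfrak m(Df_{|F})$ satisfy
$$\varphi\le\varphi_N+\varepsilon,\qquad\psi\ge\psi_N-\varepsilon,\qquad\psi-\varphi\ge a.$$
\end{lemma}
\begin{proof}
By domination there is $a>0$ such that $\psi_N-\varphi_N\ge 2a$ for $N$ large, and one may assume $\varepsilon<a/2$. Cut an orbit segment into blocks of length $N$ in the $N$ possible ways and average. This gives $\log\|Df^n_{|E}\|\le S_n\varphi_N+c$ and $\log\mathfrak m(Df^n_{|F})\ge S_n\psi_N-c$, with $c$ independent of $n$. For $u\in E_x$ and $v\in F_x$, the series
$$\sum_{n\ge0}e^{-2S_n(\varphi_N+\varepsilon/2)(x)}\|Df^nu\|^2+\sum_{n\ge0}e^{2S_n(\psi_N-\varepsilon/2)(f^{-n}(x))}\|Df^{-n}v\|^2$$
therefore converge uniformly. They define the square of a norm of $u+v$, for which the first two inequalities hold with $\varepsilon/2$. It remains to approximate this norm by a smooth metric.
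\end{proof}

Note that $\lambda_i(\mu)\le\int\varphi\,d\mu$ and $\lambda_{i+1}(\mu)\ge\int\psi\,d\mu$ for any metric. We recall two classical results, see~\cite[section 5]{HPS} and~\cite[section 8]{ABC}.

\paragraph{Plaques.} Any bundle $G$ of a dominated splitting over $X$ has a \emph{plaque family}. This is a continuous family of $C^1$-embeddings $\cD_x\colon G_x\to M$, tangent to $G_x$ at $\cD_x(0)=x$, such that $f^{\pm1}(\cD_x(r))\subset\cD_{f^{\pm1}(x)}$ for small $r$. Here $\cD_x(r)$ is the image of the closed ball of radius $r$. Suppose that, for some $c\ge0$ and $\eta>0$, a point $x\in X$ satisfies
\begin{equation}\label{e.pliss}
S_n\log\|Df_{|G}\|(x)\le c-\eta n\quad\text{for all }n\ge0.
\end{equation}
Then, for $r$ small, the forward iterates of $\cD_x(r)$ stay in small plaques and their diameters go to zero. The bound on $r$ depends on $c$ and $\eta$, but not on $x$. We call $\cD_x(r)$ a \emph{stable disc} at $x$. Unstable discs are defined with $f^{-1}$.

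\paragraph{Strong manifolds.} Suppose that $E$ is uniformly contracted. Then each point $x$ whose forward orbit stays in a small neighbourhood of $X$ has a local strong stable manifold $W^{ss}(x)$. This is a disc of uniform size centred at $x$ and contained in its stable set. It varies continuously with $x$ in the $C^1$-topology, and is tangent to $E_x$ when the whole orbit of $x$ stays near $X$. If $F$ is uniformly expanded one has, symmetrically, discs $W^{uu}(x)$.

\begin{lemma}\label{l.crossing}
Let $\gamma$ be a $C^1$-arc with an interior point $x$, let $(D_w)_{w\in\gamma}$ be a $C^1$-continuous family of discs, with $D_w$ centred at $w$, and let $D'$ be a disc centred at $x$. Assume $T_xM=T_x\gamma\oplus T_xD_x\oplus T_xD'$. Then, after any $C^0$-small perturbation of the continuous family $(D_w)$ and of $D'$, the disc $D'$ still meets one of the discs $D_w$.
\end{lemma}
\begin{proof}
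Parametrise the discs and work in a chart. The continuous map $(w,u,v)\mapsto D_w(u)-D'(v)$ vanishes at $(x,0,0)$ and has an invertible derivative at this point. Its degree on a small sphere is $\pm1$, so that any $C^0$-close map has a zero.
\end{proof}

\subsection{Domination over the limit sets}
Given $\delta>0$ and a periodic orbit $\cO$, let $T_\cO M=E^-\oplus E^0\oplus E^+$ be the splitting according to the exponents in $(-\infty,-\delta)$, $[-\delta,\delta]$ and $(\delta,+\infty)$.

\begin{theorem*}[Wen~\cite{wen02,wen04}]
For any small $\delta>0$ there are $\rho>0$ and $N\ge1$ such that, over every periodic orbit $\cO$, the splitting $E^-\oplus E^0\oplus E^+$ is $N$-dominated, $\dim(E^0)\le1$, and for $\nu=\mu_\cO$ and every positive multiple $n$ of $N$,
\begin{equation}\label{e.wen}
\frac1n\int\log\|Df^n_{|E^-}\|\,d\nu\le-\rho,\qquad\frac1n\int\log\|Df^{-n}_{|E^+}\|\,d\nu\le-\rho.
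\end{equation}
\end{theorem*}

In~\cite[lemmas 3.3 and 3.4]{wen04} the result is given for one value $\delta_0$, and the estimate is an exponential bound for the product of the norms of $Df^N_{|E^-}$ along the orbit. Averaging over the initial point gives~\eqref{e.wen} for large periods. The finitely many remaining orbits are handled by replacing $N$ by a multiple. For $\delta<\delta_0$, a direction with exponent in $[-\delta_0,-\delta)$ may be added to $E^-$. By uniform domination, the norm of $Df^n$ on the sum is at most a constant times its norm on this direction, so that~\eqref{e.wen} persists for a further multiple of $N$. The bundle $E^+$ is treated in the same way.

Suppose now that $(\cO_n)$ converges to $(\Lambda,\nu)$. After extraction the dimensions of the three bundles are constant. Then $\Lambda$ has an $N$-dominated splitting $E^-\oplus E^0\oplus E^+$ with the same dimensions, and by continuity \emph{the limit measure $\nu$ satisfies~\eqref{e.wen}}. In particular its exponents are at most $-\rho$ along $E^-$, and at least $\rho$ along $E^+$.

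\subsection{Periodic orbits inside the class}
\begin{lemma}\label{l.link}
Let $(\cO_n)$ converge to $(\Lambda,\nu)$, let $\cC$ be the class containing $\Lambda$, and let $E\oplus F$ be a dominated splitting over $\Lambda$ with $\dim(E)=i$.
\begin{itemize}
\item[--] If $\lambda_i(\nu)<0$, and $\lambda_{i+1}(\mu)>0$ for some measure $\mu$ on $\Lambda$, then $\cO_n\subset\cC^u$ for $n$ large.
\item[--] If $\lambda_{i+1}(\nu)>0$, and $\lambda_i(\mu)<0$ for some measure $\mu$ on $\Lambda$, then $\cO_n\subset\cC^s$ for $n$ large.
\end{itemize}
\end{lemma}
\begin{proof}
By symmetry it is enough to prove the first item, and one may pass to subsequences. Extend the splitting to the maximal invariant set of a neighbourhood of $\Lambda$. By lemma~\ref{l.metric}, there are a metric and $\eta\in(0,a/2)$ such that $\int\varphi\,d\nu<-\eta$ and $\int\psi\,d\mu>\eta$. Pliss' argument for $f^{-1}$ gives a point $w\in\Lambda$ satisfying
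\begin{equation}\label{e.past}
S_k\psi(f^{-k}(w))\ge\eta k\quad\text{for all }k\ge0.
\end{equation}
Choose $w_n\in\cO_n$ converging to $w$. For $n$ large, $S_t(\varphi+\eta)(w_n)$ goes to $-\infty$ as $t\to+\infty$. Let $t_n\ge0$ be a time where it is maximal, and $b_n=f^{t_n}(w_n)$. Then
$$S_k\varphi(b_n)\le-\eta k\ \text{ for }k\ge0,\qquad S_k\varphi(f^{-k}(b_n))\ge-\eta k\ \text{ for }0\le k\le t_n.$$
Since $\psi\ge\varphi+2\eta$, the second inequality gives $S_k\psi(f^{-k}(b_n))\ge\eta k$ for $k\le t_n$. One may assume that $b_n\to b\in\Lambda$, and that $t_n$ is either constant or goes to infinity. In both cases $b$ satisfies~\eqref{e.past}.

Hence $b$ has an unstable disc tangent to $F$, which is contained in $\cC^u$. The points $b_n$ have stable discs of uniform size tangent to $E$. For $n$ large these discs meet the unstable disc of $b$, and so $\cO_n\subset\cC^u$. If $E$ is trivial one takes $b_n=w_n$; if $F$ is trivial the conditions on $\psi$ are dropped.
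\end{proof}

\begin{corollary}\label{c.outside}
Let $(\cO_n)$ converge to $(\Lambda,\nu)$, and assume that no $\cO_n$ lies in the class $\cC$ containing $\Lambda$. Then, after extraction, the limit splitting over $\Lambda$ is $E^-\oplus E^c\oplus E^+$, where $E^c=E^0$ is one-dimensional and $\nu$ has exponent zero along $E^c$. Moreover:
\begin{itemize}
\item[a)] if some measure on $\Lambda$ has a positive exponent along $E^c$, then $\cO_n\subset\cC^u$ for $n$ large; otherwise $E^-$ is uniformly contracted;
\item[b)] if some measure on $\Lambda$ has a negative exponent along $E^c$, then $\cO_n\subset\cC^s$ for $n$ large; otherwise $E^+$ is uniformly expanded.
\end{itemize}
\end{corollary}
\begin{proof}
If $E^0$ were trivial, or if the exponent of $\nu$ along $E^0$ were non-zero, $\Lambda$ would have a dominated splitting $E\oplus F$ with $\lambda_j(\nu)<0<\lambda_{j+1}(\nu)$, where $j=\dim(E)$. Lemma~\ref{l.link} with $\mu=\nu$ would give $\cO_n\subset\cC^u\cap\cC^s=\cC$.

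The first half of a) is lemma~\ref{l.link} for the splitting $E^-\oplus(E^c\oplus E^+)$. If no measure has a positive exponent along $E^c$, then by domination all the exponents along $E^-$ are negative, which gives the second half. Item b) is symmetric.
\end{proof}

\section{Closing an orbit along its past}\label{s.closing}
This section contains the only perturbation of the paper. No domination is assumed.

\begin{proposition}\label{p.closing}
Let $f$ be a $C^1$-generic diffeomorphism and $m$ a chain-recurrent point. Then some sequence of periodic orbits converges to a pair $(\Lambda,\nu)$ such that $m\in\Lambda$ and $\nu$ is supported on $\alpha(m)$.
\end{proposition}

Note that $\Lambda$, being chain-transitive, is automatically contained in the class of $m$. We use the connecting lemma~\cite{hayashi} in the form that allows one to compose perturbations with disjoint supports, see~\cite[theorem 5 and section 2.1]{C06}.

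\begin{theorem*}[Hayashi]
Every $f\in\diff^1(M)$ has arbitrarily small neighbourhoods $\cU$ for which there is $N\ge1$ with the following property. Each non-periodic point has arbitrarily small neighbourhoods $W\subset\widehat W$ such that, setting $T=\widehat W\cup\dots\cup f^N(\widehat W)$, the following holds.

Let $h\in\cU$ coincide with $f$ on $T$, and let $p,q\notin T$ satisfy $h^s(p)\in W$ and $h^{-t}(q)\in W$ for some $s,t\ge1$. Then there are $g\in\cU$ and $k\ge1$ such that $g^k(p)=q$ and
$$\{p,\dots,g^k(p)\}\subset T\cup\{p,\dots,h^s(p)\}\cup\{h^{-t}(q),\dots,q\}.$$
The map $g$ is the composition of $h$ with diffeomorphisms supported in the disjoint sets $\widehat W,\dots,f^{N-1}(\widehat W)$.
\end{theorem*}

\begin{proof}[Proof of proposition~\ref{p.closing}]
Let $B,V$ belong to a countable basis of open sets that is stable under finite unions, and let $\kappa\in(0,1)$ be rational. The diffeomorphisms having a hyperbolic periodic orbit $\cO$ that meets $B$ and satisfies $\mu_\cO(V)>\kappa$ form an open set. A generic $f$ lies on the boundary of none of these countably many open sets. Moreover a periodic orbit can be made hyperbolic by a small perturbation. So, assuming (G1) and (G3), it is enough to prove the following: \emph{for any open sets $B\ni m$ and $V\supset\alpha(m)$, any $\kappa<1$ and any $\cU$ as in the connecting lemma, some $g\in\cU$ has a periodic orbit $\cO$ that meets $B$ and satisfies $\mu_\cO(V)>\kappa$.}

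If $m\in\alpha(m)$, this follows from (G3) applied to $\alpha(m)$. We thus assume that $m\notin\alpha(m)$. In particular $m$ is not periodic.

\smallskip\noindent\emph{The entry point.}
Choose an open neighbourhood $U$ of $\alpha(m)$ such that:
\begin{itemize}
\item[--] $\overline U\cup f^{-1}(\overline U)\subset V$;
\item[--] $f^k(m)\notin\overline U$ for $-1\le k\le N+1$;
\item[--] the boundary of $U$ contains none of the countably many periodic points.
\end{itemize}
Fix $k_0\geq 1$ such that $f^{-k}(m)\in U$ for all $k\ge k_0$. By (G3) there are periodic points $p_n\notin U$ converging to $m$. Let $t_n\ge k_0$ be the first integer such that $x_n=f^{-t_n}(p_n)$ is not in $U$. Then $t_n\to\infty$, and one may assume that $x_n$ converges to a point $x$. We have $x\notin U$, and $f^k(x)\in\overline U$ for all $k\ge1$. In particular $x$ is not periodic.

Let $Y=\alpha(m)\cup\{f^{-k}(m),\ k\ge1\}$. The point $x$ is not in $\alpha(m)$. It is not of the form $f^k(m)$ with $k\le N$ either, since $f^{N+1}(m)\notin\overline U$. So the points $f^k(x)$, $f^k(m)$, for $0\le k\le N$, are pairwise distinct and lie outside the compact set $Y$. Take neighbourhoods $W_x\subset\widehat W_x$ of $x$ and $W_m\subset\widehat W_m\subset B$ of $m$ from the connecting lemma, with corresponding sets $T_x$ and $T_m$. If they are small enough:
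\begin{itemize}
\item[--] $\overline{T_x}$, $\overline{T_m}$ and $Y$ are pairwise disjoint, and $T_x\subset V$;
\item[--] $f^{-1}(\widehat W_m)$ is disjoint from $T_x\cup T_m\cup U$.
\end{itemize}
Fix once and for all $n_0$ such that $p_{n_0}\in W_m$ and $x_{n_0}\in W_x$. Let $Q$ be the orbit of $p_{n_0}$.

\smallskip\noindent\emph{The perturbation.}
Let $\ell\geq 1$ be arbitrary. Take $n$ so large that $p_n\in W_m$, $x_n\in W_x$, and the points $f^{-1}(p_n),\dots,f^{-\ell}(p_n)$ avoid $T_x\cup T_m$. The forward orbit of $p_{n_0}$ and the backward orbit of $p_n$ both meet $W_x$. The connecting lemma at $x$ gives $h\in\cU$ and a segment of $h$-orbit from $p_{n_0}$ to $p_n$, contained in $T_x\cup Q\cup\{x_n,\dots,p_n\}$. This segment ends with $f^{-\ell}(p_n),\dots,p_n$, and both its endpoints are in $W_m$.

Now apply the connecting lemma at $m$ to $h$, with $p=q=f^{-1}(p_n)$. One gets $g\in\cU$ with a periodic orbit $\cO$ that contains $f^{-\ell}(p_n),\dots,p_n$. Hence $\cO$ meets $B$ and has period larger than $\ell$. Moreover
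$$\cO\subset T_m\cup T_x\cup U\cup\Sigma,\qquad\text{where }\Sigma=Q\cup\{f^{-k}(p_n),\ 0\le k<k_0\}.$$
Each point of $\cO\cap T_m$ is one of the first $N+1$ iterates by $g$ of a point of $\cO\cap f^{-1}(\widehat W_m)$, and the latter set is contained in $\Sigma$. Since $T_x\cup U\subset V$, at most $(N+2)(\#Q+k_0)$ points of $\cO$ lie outside $V$. This bound does not depend on $\ell$, so that $\mu_\cO(V)>\kappa$ for $\ell$ large.
\end{proof}

\section{Bundles that are not uniformly contracted}\label{s.bundles}
Here we prove theorem~\ref{t.criterion}. The set $\cG\subset\diff^1(M)\setminus\overline{\Tang}$ is a dense G$_\delta$ subset of diffeomorphisms $f$ such that both $f$ and $f^{-1}$ satisfy (G1), (G2), (G3) and proposition~\ref{p.closing}.

\subsection{First reductions}
We argue by contradiction, and consider a counterexample $\Lambda\subset\cC$ for $f\in\cG$ with $i$ as small as possible. Reducing $\delta$ if necessary, we apply Wen's theorem and get $\rho$ and $N$. Every periodic orbit in $\cC$ then satisfies $\dim(E^-)\ge i$.

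Extend $E\oplus F$ to the maximal invariant set $X_0$ of a small closed neighbourhood of $\Lambda$. Lemma~\ref{l.metric} over $X_0$, for a large multiple $N'$ of $N$, gives a metric such that
$$\varphi\le\varphi_{N'}+\rho/2,\qquad\psi-\varphi\ge a,\qquad\textstyle\int\varphi\,d\mu_0<0.$$
Fix $\eta>0$ such that $2\eta<\min(a,\rho/2)$ and $\int\varphi\,d\mu_0<-\eta$.

\begin{definition}
An invariant compact subset of $X_0$ is \emph{weak} if $\int\varphi\,d\mu>-2\eta$ for every measure $\mu$ that it supports.
\end{definition}

The bundle $F$ is uniformly expanded over a weak set, since $\psi\ge\varphi+2\eta$. By compactness of the space of measures, the maximal invariant set in a small closed neighbourhood of a weak subset of $\Lambda$ is weak.

\begin{lemma}\label{l.weak}
Let $(\cO_n)$ converge to $(\Lambda',\nu)$, where $\nu$ is supported on a weak set. Then, for $n$ large, $\dim(E^-)<i$ over $\cO_n$, and $\cO_n$ is not contained in $\cC$. In particular, $\cC$ contains no weak periodic orbit.
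\end{lemma}
\begin{proof}
Otherwise a subsequence gives a limit splitting with $\dim(E^-)\ge i$, so that $E\subset E^-$ over the support of $\nu$. By~\eqref{e.wen} we get $\int\varphi\,d\nu\le-\rho/2<-2\eta$, a contradiction. For the last assertion, take a constant sequence.
\end{proof}

The rest of the section produces a weak periodic orbit in $\cC$.

\subsection{A point with a weak past and a contracting future}
Let $P$ be the compact set of points $x\in\Lambda$ such that $S_n\varphi(x)\le-\eta n$ for all $n\ge0$. The following is a special case of Liao's selecting lemma, as stated by Wen~\cite{wen08}. It corresponds to the constants $e^{-\eta}<e^{-3\eta/4}<e^{-\eta/2}<e^{-\eta/4}$.

\begin{theorem*}[Liao]
Let $E\oplus F$ be a dominated splitting over $\Lambda$ with $\psi-\varphi\ge a>2\eta>0$. Assume that $E$ is not uniformly contracted, and that every non-empty invariant compact subset of $\Lambda$ meets $P$. Then every neighbourhood of $\Lambda$ contains a periodic orbit $\cO$ such that $-\eta/2\le\int\varphi\,d\mu_\cO\le-\eta/4$.
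\end{theorem*}

\begin{lemma}\label{l.point}
There is $y\in\cC$ such that $K=\alpha(y)$ is a weak subset of $\Lambda$, and $y$ belongs to the stable set of a point of $P$.
\end{lemma}
\begin{proof}
We first show that some non-empty invariant compact set $K_0\subset\Lambda$ is disjoint from $P$. If not, Liao's lemma gives weak periodic orbits converging to a pair $(\Lambda',\nu)$, with $\Lambda'\subset\Lambda$ and $\int\varphi\,d\nu<0<\int\psi\,d\nu$. By lemma~\ref{l.link} they eventually lie in $\cC$, which contradicts lemma~\ref{l.weak}.

Consider the sets
$$P_\ell=\{x\in\Lambda,\ S_n\varphi(x)<-\eta n\text{ for }1\le n\le\ell\}.$$
They are open in $\Lambda$, and their closures decrease to a subset of $P$. So $P_\ell\cap K_0=\emptyset$ for $\ell$ large. By Pliss' argument, $P_\ell$ meets the support of any measure $\mu$ on $\Lambda$ with $\int\varphi\,d\mu<-\eta$. In particular it is non-empty.

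Fix $\ell$ large. Take $\varepsilon$-pseudo-orbits in $\Lambda$ that begin with a backward orbit in $K_0$ and stop at their first point in $P_\ell$. As $\varepsilon\to0$, their last points accumulate on a point $y_\ell\in\overline{P_\ell}$ such that $f^{-k}(y_\ell)\notin P_\ell$ for all $k\ge1$. The set $\alpha(y_\ell)$ avoids $P_\ell$, hence is weak. We claim that
$$S_k\varphi(f^{-k}(y_\ell))\ge-\eta k\quad\text{for all }k\ge0.$$
Otherwise let $k$ be the smallest integer for which this fails. By minimality, $S_n\varphi(f^{-k}(y_\ell))<-\eta n$ for $1\le n\le k$. Since $y_\ell\in\overline{P_\ell}$, the same inequality holds for $k<n\le\ell$. Thus $f^{-k}(y_\ell)\in P_\ell$, a contradiction.

As $\psi\ge\varphi+2\eta$, the claim shows that $y_\ell$ has an unstable disc tangent to $F$, whose size does not depend on $\ell$. The points $y_\ell$ accumulate on a point of $P$, which has a stable disc tangent to $E$. For some large $\ell$ the two discs meet at a point $y$. Then $y\in\cC^u\cap\cC^s=\cC$ and $\alpha(y)=\alpha(y_\ell)$.
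\end{proof}

\begin{lemma}\label{l.splitting}
The point $y$ belongs to a chain-transitive set $\Lambda'$ with a dominated splitting $E^s\oplus E^c\oplus F$, where $E^s$ is uniformly contracted, $\dim(E^s)=i-1$ and $\dim(E^c)=1$. Moreover $y$ has a stable disc tangent to $E^c$.
\end{lemma}
\begin{proof}
Proposition~\ref{p.closing} gives periodic orbits $\cO_n$ converging to $(\Lambda',\nu)$, with $y\in\Lambda'$ and $\nu$ supported on $K$. By lemma~\ref{l.weak} and corollary~\ref{c.outside}, the set $\Lambda'\subset\cC$ has a splitting $E^-\oplus E^c\oplus E^+$ such that $j=\dim(E^-)+1\le i$ and $\lambda_j(\nu)=0$.

Let $\mu$ be any limit of the empirical measures of the forward orbit of $y$. It is supported on $\Lambda\cap\Lambda'$. Since $y$ is asymptotic to a point of $P$,
\begin{equation}\label{e.future}
\lambda_i(\mu)\le\textstyle\int\varphi\,d\mu\le-\eta.
\end{equation}
If $j<i$, the bundle $E^-\oplus E^c$ over $\Lambda'$ satisfies the assumptions of theorem~\ref{t.criterion}, because $\lambda_j\le\lambda_i$. By minimality of $i$ it is uniformly contracted, which contradicts $\lambda_j(\nu)=0$. Hence $j=i$.

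The exponent of $\mu$ along $E^c$ is thus negative, and corollary~\ref{c.outside}.b) gives $\cO_n\subset\cC^s$ for $n$ large. These orbits are not in $\cC$, hence not in $\cC^u$. By corollary~\ref{c.outside}.a), the bundle $E^s:=E^-$ is uniformly contracted. Finally~\eqref{e.future} shows that the upper limit of $\frac1nS_n\log\|Df_{|E^c}\|(y)$ is at most $-\eta$. So $y$ satisfies an estimate~\eqref{e.pliss} along $E^c$.
\end{proof}

\subsection{Absence of central segments}
We fix the following objects.
\begin{itemize}
\item[--] A closed neighbourhood $V$ of $\Lambda'$, such that $E^s\oplus E^c\oplus F$ extends to its maximal invariant set $X$ with $E^s$ uniformly contracted, and every point whose forward orbit stays in $V$ has a disc $W^{ss}$.
\item[--] A closed neighbourhood $U\subset V$ of $K$, whose maximal invariant set is weak, and such that every point whose backward orbit stays in $U$ has a disc $W^{uu}$ of dimension $d-i$.
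\item[--] A plaque family $\cD$ tangent to $E^c$ over $X$.
\end{itemize}
Replacing $y$ by a backward iterate, one may assume that the compact set
$$Z=K\cup\{f^{-k}(y),\ k\ge0\}\subset\cC$$
is contained in the interior of $U$. Choose $r_0>0$ so small that the plaques $\cD_x(r_0)$ satisfy the local invariance, are transverse to $E^s\oplus F$ at their points that belong to $X$, and lie in $U$ when $x\in X$ is close to $Z$. Finally we introduce the compact set
$$\cC^s_V=\{w\in\cC^s,\ f^n(w)\in V\text{ for all }n\ge0\}.$$

\begin{lemma}\label{l.segment}
No plaque $\cD_x(r_0)$ with $x\in Z$ contains a non-trivial arc $\gamma\subset\cC^s_V\cap\cC^u$ whose backward iterates all lie in $U$.
\end{lemma}
\begin{proof}
Such an arc is contained in $\cC\cap X$. Each $w\in\gamma$ has discs $W^{ss}(w)\subset\cC^s$ and $W^{uu}(w)\subset\cC^u$. Let $m$ be an interior point of $\gamma$. Proposition~\ref{p.closing} gives periodic orbits $\cO_n$ converging to $(\Lambda'',\nu)$, with $\nu$ supported on the weak set $\alpha(m)$, and points $q_n\in\cO_n$ converging to $m$.

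By lemma~\ref{l.weak} these orbits are eventually outside $\cC$, and corollary~\ref{c.outside} gives a splitting $E^-\oplus E^c\oplus E^+$ over $\Lambda''$ with $\dim(E^-)<i$. The exponent of $\nu$ along $E^c$ is zero, whereas $\lambda_{i-1}(\nu)<0$ because $\alpha(m)\subset X$. Hence $\dim(E^-)=i-1$. By uniqueness of dominated splittings, $E^-_m=E^s_m$ and $E^+_m=F_m$.

We claim that $\cO_n\subset\cC^u$ for $n$ large. By corollary~\ref{c.outside}.a), one may assume that $E^-$ is uniformly contracted over $\Lambda''$. The points $q_n$ then have strong stable discs, which converge to a disc centred at $m$ and tangent to $E^s_m$. By lemma~\ref{l.crossing} they meet $\bigcup_{w\in\gamma}W^{uu}(w)\subset\cC^u$, and the claim follows. The same argument, with corollary~\ref{c.outside}.b) and the discs $W^{ss}(w)$, gives $\cO_n\subset\cC^s$. Thus $\cO_n\subset\cC$, a contradiction.
\end{proof}

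\subsection{Trapped central plaques}
For $x\in X$, $0<r\le r_0$ and $k\ge0$, let
$$I(x,k,r)=\{w,\ f^l(w)\in\cD_{f^l(x)}(r)\text{ for }0\le l\le k\}.$$
By local invariance this is a closed subarc of $\cD_x(r)$ containing $x$ in its interior. Each of its endpoints is sent by some $f^l$, $0\le l\le k$, to an endpoint of $\cD_{f^l(x)}(r)$. The next lemma says that arcs of $\cC^s_V$ do not shrink when they are pulled back near $Z$.

\begin{lemma}\label{l.size}
Let $I_n=I(x_n,k_n,r)$. Assume that, for every choice of integers $0\le l_n\le k_n$, the points $f^{l_n}(x_n)$ accumulate only on $Z$, and the arcs $f^{l_n}(I_n)$ accumulate only on $\cC^s_V$. Then there is $r'>0$ such that $\cD_{x_n}(r')\subset I_n$ for all $n$.
\end{lemma}
\begin{proof}
Otherwise, along a subsequence, one of the two halves $H_n$ of $I_n$ bounded by $x_n$ has a length going to zero. For some $l_n\le k_n$, the arc $f^{l_n}(H_n)$ is a whole half of the plaque $\cD_{f^{l_n}(x_n)}(r)$. Necessarily $l_n\to\infty$. After extraction these arcs converge to a half $\gamma$ of a plaque $\cD_x(r)$, with $x\in Z$.

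By assumption $\gamma\subset\cC^s_V$. The arcs $H_n$ accumulate only on $Z\subset\cC$, so that $\gamma\subset\cC^u$ by~\eqref{e.chain}. For each $k\ge0$, the arc $f^{-k}(\gamma)$ is the limit of the arcs $f^{l_n-k}(H_n)$, hence lies in $U$. This contradicts lemma~\ref{l.segment}.
\end{proof}

\begin{proof}[End of the proof of theorem~\ref{t.criterion}]
We apply lemma~\ref{l.size} twice.

\smallskip\noindent\emph{Along the past of $y$.}
By lemma~\ref{l.splitting}, there is $r\le r_0$ such that $\cD_y(r)\subset\cC^s_V$. Since $\cC^s$ is invariant, the arcs $I(f^{-n}(y),n,r)$ and their first $n$ iterates are contained in $\cC^s_V$. Lemma~\ref{l.size} gives $r_1>0$ such that $\cD_{f^{-n}(y)}(r_1)\subset\cC^s_V$ for all $n\geq 0$. Passing to the limit,
\begin{equation}\label{e.plaques}
\cD_x(r_1)\subset\cC^s_V\quad\text{for every }x\in K.
\end{equation}
Fix $z\in K$. By lemma~\ref{l.crossing}, if $q$ is close to $z$ and has its backward orbit in $U$, then $W^{uu}(q)$ meets $W^{ss}(w)$ for some $w\in\cD_z(r_1)$. So there is a neighbourhood $B$ of $z$ such that \emph{every periodic orbit in $U$ that meets $B$ is contained in $\cC^s$.} Choose $r_2\in(0,r_1)$ such that $\cD_z(r_2)$ lies in the interior of $B$.

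\smallskip\noindent\emph{Along periodic orbits.}
The set $K=\alpha(y)$ is chain-transitive. By (G3) it is the Hausdorff limit of periodic orbits $\cO_n\subset X$. Choose $x_n\in\cO_n$ converging to $z$, and let
$$J_n=\bigcap_{k\ge0}I(x_n,k,r_2).$$
For any choice of $(k_n)$, the arcs $I(x_n,k_n,r_2)$ satisfy the assumptions of lemma~\ref{l.size}, by~\eqref{e.plaques}. Choose $k_n$ so large that these arcs are $1/n$-close to $J_n$. One deduces that, for some $r_3>0$ and all large $n$, the arc $J_n$ contains $\cD_{x_n}(r_3)$.

For $n$ large, $J_n\subset B$ and all the forward iterates of $J_n$ lie in $U$. By lemma~\ref{l.crossing}, the disc $W^{uu}(z)\subset\cC^u$ meets $W^{ss}(w)$ for some $w\in J_n$. If $\tau$ is the period of $\cO_n$, the map $f^\tau$ sends the arc $J_n$ injectively into itself. So the forward orbit of $w$ converges to a periodic orbit $\cO$ that meets $J_n$, and $\cO\subset\cC^u$. Since $\cO$ is contained in $U$ and meets $B$, we also have $\cO\subset\cC^s$.

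Thus $\cO\subset\cC\cap U$ is a weak periodic orbit in $\cC$. This contradicts lemma~\ref{l.weak} and proves the theorem.
\end{proof}

\section{The classes far from homoclinic bifurcations}
We now deduce the Main Theorem. For a generic diffeomorphism outside $\overline{\Cycl}$, all the periodic orbits of a homoclinic class have the same index; this is a standard consequence of the connecting lemma~\cite[section 2.4]{ABCDW}. Let $\cR$ be a dense G$_\delta$ subset of $\cG\setminus\overline{\Cycl}$ where this property holds, and let $f\in\cR$. By (G2), each class is either aperiodic or homoclinic.

\paragraph{Aperiodic classes.}
Let $\cC$ be an aperiodic class. By (G3) some periodic orbits converge to a pair $(\cC,\nu)$, and none of them lies in $\cC$. Corollary~\ref{c.outside} gives a dominated splitting $T_\cC M=E^-\oplus E^c\oplus E^+$ with $\dim(E^c)=1$. The exponents of $\nu$ are negative along $E^-$ and positive along $E^+$. Theorem~\ref{t.criterion}, for $f$ and for $f^{-1}$, shows that $E^-$ is uniformly contracted and $E^+$ uniformly expanded.

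\paragraph{Homoclinic classes.}
Sinks and sources are hyperbolic. Let $H$ be any other homoclinic class, and let $i$ be the index of its periodic orbits. These orbits are dense in $H$, so that Wen's theorem gives a dominated splitting $T_HM=E\oplus F$ with $\dim(E)=i$. We show that $E=E^s\oplus E^c_1$, with $E^s$ uniformly contracted and $\dim(E^c_1)\le1$.

If the exponents $\lambda_i(\cO)<0$ of the periodic orbits $\cO\subset H$ are bounded away from zero, $E$ is uniformly contracted by theorem~\ref{t.criterion}.

Otherwise, fix $\delta,\rho,N$ as in Wen's theorem, and a periodic orbit $\cO\subset H$ with $\lambda_i(\cO)>-\rho$. By (G2), the transverse homoclinic points of $\cO$ are dense in $H$. For such a point $m$, Smale's homoclinic theorem gives periodic orbits $\cO_n\subset H$ that accumulate on $m$ and satisfy $\mu_{\cO_n}\to\mu_\cO$. For $n$ large we have $\lambda_i(\cO_n)\in[-\delta,0)$, since otherwise~\eqref{e.wen} would give $\lambda_i(\cO)\le-\rho$. Hence the periodic orbits with an $N$-dominated splitting of dimensions $(i-1,1,d-i)$ are dense in $H$, and $H$ has a dominated splitting $E^s\oplus E^c_1\oplus F$ with these dimensions. By domination, there is $c>0$ such that
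$$\lambda_{i-1}(\cO')\le\lambda_i(\cO')-c<-c\quad\text{for every periodic orbit }\cO'\subset H.$$
So $E^s$ is either trivial or uniformly contracted, by theorem~\ref{t.criterion}.

The same argument for $f^{-1}$ gives $F=E^c_2\oplus E^u$, with $E^u$ uniformly expanded and $\dim(E^c_2)\le1$.

\paragraph{The chain-recurrent set.}
When $d\ge3$, the bundles $E^s$ and $E^u$ of a class cannot both be trivial, since the central part has dimension at most two. When $d\le2$, a generic diffeomorphism outside $\overline{\Tang}$ has a hyperbolic chain-recurrent set, by~\cite{peixoto} and~\cite{PS}, and we reduce $\cR$ accordingly. So every class is partially hyperbolic.

Partial hyperbolicity extends to the maximal invariant set of a neighbourhood. By Conley's theory, any neighbourhood of a class contains an invariant set which includes the class and is both open and closed in the chain-recurrent set. Finitely many such sets cover the chain-recurrent set, and taking differences makes them disjoint. Hence $f$ is partially hyperbolic, and the Main Theorem is proved.\qed

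\begin{remark}
The absence of cycles was used only to know that a homoclinic class has a single index. For $f\in\cG$, the argument above applies to $E$ when $i$ is the smallest index in the class, and to $F$ when $i$ is the largest. Generically all the intermediate indices occur~\cite{ABCDW}, and each of them gives a dominated splitting by Wen's theorem. One thus also recovers the splitting $E^s\oplus E^c_1\oplus\dots\oplus E^c_k\oplus E^u$, with one-dimensional central bundles, obtained in~\cite{CSY}.
\end{remark}

\end{document}
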